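# A short proof of the existence of attractors for damped hyperbolic equations on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Prizzi and Rybakowski that the Dirichlet problem for
$$\varepsilon u_{tt}+\alpha(x)u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u)$$
on an arbitrary open set $\Omega\subset\mathbb R^N$ has a global attractor in $H^1_0(\Omega)\times L^2(\Omega)$. The proof rests on one energy identity and Fatou's lemma. It needs no tail estimates, treats critical and subcritical growth together, and works under weaker hypotheses.

## 1. Introduction

The subject of this note is the long-time behavior of the damped wave equation
$$
\begin{aligned}
\varepsilon u_{tt}+\alpha(x)u_t+\beta(x)u-\mathrm Lu&=f(x,u),&&x\in\Omega,\ t\ge0,\\
u(x,t)&=0,&&x\in\partial\Omega,\ t\ge0,
\end{aligned}\tag{1.1}
$$
where $\Omega$ is any open subset of $\mathbb R^N$, $\varepsilon>0$, and $\mathrm Lu=\sum_{ij}\partial_i(a_{ij}\partial_ju)$.

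On bounded domains the existence of attractors for such equations is classical, see e.g. [1, 5]. Feireisl [4] treated $\Omega=\mathbb R^3$. Prizzi and Rybakowski [10] obtained a global attractor for arbitrary $\Omega$ and nonsmooth coefficients.

Their basic assumptions are stated in full as Hypotheses 3.1 and 3.2 below. The operator $-\mathrm L+\beta$ is coercive, $\alpha$ lies between two positive constants, and
$$|\partial_uf(x,u)|\le\overline C(|a(x)|+|u|^\rho),$$
with $\rho\le2/(N-2)$ if $N\ge3$. The exponent $\rho$ is *critical* if $N\ge 3$ and equality holds, and *subcritical* otherwise. With $F(x,u)=\int_0^uf(x,s)\,ds$, the nonlinearity satisfies dissipativity conditions going back to Ghidaglia and Temam [5]:
$$f(x,u)u-\mu F(x,u)\le c(x),\qquad F(x,u)\le c(x),\tag{1.2}$$
where $\mu>0$ and $c\in L^1(\Omega)$.

The two main results of [10], Theorems 4.10 and 4.13, give a global attractor under these assumptions together with, respectively, one of the following:

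- **(S)** $\rho$ is subcritical and $a$, extended by zero, lies in $L^r_{\rm loc}(\mathbb R^N)$ for some $r>\max(N,2)$.
- **(C)** $\rho$ is critical, $a\in L^r(\Omega)+L^\infty(\Omega)$ for some $r\ge N$, and $|\alpha v|_{H^{-1}}\le C|v|_{H^{-1}}$ for all $v\in L^2(\Omega)$.

We prove in Theorem 4.4 that the attractor exists *without assuming either* (S) *or* (C). This contains both results.

The proof in [10] begins with tail estimates, obtained from a cut-off energy in the manner of Wang [12]. These are combined with the exponential decay of the linear semigroup, a splitting of the Duhamel integral and a measure of noncompactness. In the critical case this gives compactness only in $L^2\times H^{-1}$. A Lipschitz estimate for the semiflow in that space and Ball's energy method then finish the argument.

We show that the energy method suffices by itself. Condition (1.2) allows the energy identity to be written as
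$$\frac{d}{dt}E+\kappa E+G=K,\tag{1.3}$$
where $\kappa>0$ and $K$ are constants. Each of $E$ and $G$ is a nonnegative quadratic form plus the integral of a *nonnegative* function of $(x,u(x))$. Dropping $G$ gives global existence and an absorbing ball. Keeping $G$ gives asymptotic compactness, because that argument needs only weak lower semicontinuity of the nonlinear integrals, and not their convergence. Fatou's lemma provides this on every domain and at every growth rate. All the steps of [10] listed above, except the last, can therefore be omitted.

The tools are known. The energy method is due to Ball [1] and was developed by Moise, Rosa and Wang [8]. Rosa [11] used it without tail estimates for the Navier–Stokes equations on unbounded domains, where the nonlinearity drops out of the energy identity. The closest precedent for our argument is the work of Kalantarov, Savostianov and Zelik [6], who combine the energy method with Fatou's lemma for a quintic wave equation on a bounded domain; see also the survey [13]. What we add is the observation that, because $c$ is integrable, this device also handles the loss of compactness at infinity in (1.1). That loss is treated by tail estimates in [3] and [10], and recently in [7] for nonlinearities growing faster than ours. We do not reprove the explicit tail estimates of [10], which have a separate use in the limit $\varepsilon\to0$.

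Section 2 contains standard facts on semiflows and a weak continuity result. Section 3 states the hypotheses and constructs the semiflow. Section 4 proves (1.3) and deduces the existence of the attractor.

### Notation

All spaces are real. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2=L^2(\Omega)$, and $|u|_{H^1}^2=|\nabla u|_{L^2}^2+|u|_{L^2}^2$ for $u\in H^1_0=H^1_0(\Omega)$. Weak convergence is denoted by $\rightharpoonup$. A functional $J$ is *weakly lsc* if $z_n\rightharpoonup z$ implies $J(z)\le\liminf J(z_n)$. A *Carathéodory function* is a function $g\colon\Omega\times\mathbb R\to\mathbb R$ that is measurable in $x$ and, for a.e. $x$, continuous in $u$. For such $g$ we put $\hat g(u)(x)=g(x,u(x))$.

## 2. Preliminaries and an abstract weak continuity result

In this section $Z$ is a Hilbert space with scalar product $(\cdot,\cdot)_Z$ and norm $\|\cdot\|$.

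**Definition.** A *global semiflow* on $Z$ is a continuous map $[0,\infty[\times Z\to Z$, $(t,z)\mapsto z\pi t$, with $z\pi0=z$ and $(z\pi t)\pi s=z\pi(t+s)$. A *global attractor* is a compact set $\mathcal A$ such that $\mathcal A\pi t=\mathcal A$ for all $t\ge0$ and, for each bounded set $X$ and each open set $U\supset\mathcal A$, one has $X\pi t\subset U$ for all large $t$.

By choosing successive preimages, one sees that each point of $\mathcal A$ lies on a full solution contained in $\mathcal A$. So this definition agrees with that of [10]. We include the proof of the usual existence criterion.

**Proposition 2.1.** *Let $\pi$ be a global semiflow on $Z$ and let $r\ge0$. Suppose that, whenever $(z_n)$ is bounded and $t_n\to\infty$, the sequence $(z_n\pi t_n)$ has a convergent subsequence and $\limsup\|z_n\pi t_n\|\le r$. Then $\pi$ has a global attractor.*

*Proof.* Let $\mathcal A$ be the set of limits of all convergent sequences $(z_n\pi t_n)$ of this kind. It is bounded. If attraction failed, one such sequence would stay outside an open set $U\supset\mathcal A$, and a subsequence would converge to a point of $\mathcal A\setminus U$, which is impossible.

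Continuity gives $\mathcal A\pi t\subset\mathcal A$. If $w=\lim z_n\pi t_n\in\mathcal A$, then a subsequence of $z_n\pi(t_n-t)$ converges to some $y\in\mathcal A$, and $y\pi t=w$. Hence $\mathcal A\pi t=\mathcal A$. In particular, every sequence in $\mathcal A$ has the form $(y_n\pi n)$ with $y_n\in\mathcal A$, and so has a subsequence converging to a point of $\mathcal A$. ∎

The next proposition is all that we take from semigroup theory. For (1) and (2) see [9, Theorems 1.4.3 and 1.4.6, Corollary 4.2.5]. For (3) see [2, Section 4.3].

**Proposition 2.2.** *Let $B\colon D(B)\subset Z\to Z$ be linear, with $(Bz,z)_Z\le0$ on $D(B)$ and $I-B$ surjective.*

1. *$D(B)$ is dense and $B$ generates a $C_0$-semigroup of contractions $T(t)$. Consequently, for each $\tau>0$,*
$$S(\zeta,g)(t):=T(t)\zeta+\int_0^tT(t-s)g(s)\,ds$$
*defines a bounded linear map $S\colon Z\times L^2(0,\tau;Z)\to C([0,\tau],Z)$.*
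2. *If $\zeta\in D(B)$ and $g\in C^1([0,\tau],Z)$, then $z=S(\zeta,g)$ belongs to $C^1([0,\tau],Z)$, takes values in $D(B)$, and satisfies $z'=Bz+g$.*
3. *Let $\Phi\colon Z\to Z$ be Lipschitz on bounded sets. For each $\zeta\in Z$, the equation $z=S(\zeta,\Phi\circ z)$ has a maximal continuous solution $t\mapsto\zeta\pi t$ on an interval $[0,\omega_\zeta[$, and every continuous solution is a restriction of it. If it is bounded, then $\omega_\zeta=\infty$. If $\omega_\zeta=\infty$ for all $\zeta$, then $\pi$ is a global semiflow.*

**Proposition 2.3.** *In Proposition 2.2(3), suppose that $\pi$ is global, that bounded sets have bounded forward orbits, and that $\Phi$ is weakly sequentially continuous. Then $z_n\rightharpoonup z$ implies $z_n\pi\tau\rightharpoonup z\pi\tau$ for every $\tau>0$.*

*Proof.* The functions $g_n(s)=\Phi(z_n\pi s)$ are uniformly bounded. Thus every subsequence has a further subsequence along which $g_n\rightharpoonup g$ in $L^2(0,\tau;Z)$ for some $g$. Put $y=S(z,g)$. Bounded linear maps preserve weak convergence, so along this subsequence
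$$z_n\pi s=S(z_n,g_n)(s)\rightharpoonup y(s),\qquad s\in[0,\tau].$$
Therefore $g_n(s)\rightharpoonup\Phi(y(s))$ for every $s$, and dominated convergence gives $g=\Phi\circ y$. By uniqueness, $y(\tau)=z\pi\tau$. Since this limit does not depend on the subsequence, the claim follows. ∎

Finally, if $q$ is a continuous quadratic form on $Z$, then expanding $q(z_n-z)$ shows that
$$q(z_n)-q(z_n-z)\to q(z)\quad\text{whenever }z_n\rightharpoonup z.\tag{2.1}$$
In particular, $q$ is weakly lsc if it is nonnegative.

## 3. Damped hyperbolic equations

From now on $N\ge1$, $\Omega\subset\mathbb R^N$ is open, $\varepsilon>0$, and the following two hypotheses are in force.

**Hypothesis 3.1.**

1. *The functions $a_{ij}=a_{ji}$ lie in $L^\infty(\Omega)$, and there is an $a_0>0$ with $\sum_{ij}a_{ij}(x)\xi_i\xi_j\ge a_0|\xi|^2$ for a.e. $x$ and all $\xi\in\mathbb R^N$.*
2. *$\beta$ is measurable, and for each $\eta>0$ there is a $C_\eta\ge 0$ with $\int_\Omega|\beta|u^2\,dx\le\eta|u|_{H^1}^2+C_\eta|u|_{L^2}^2$ for all $u\in H^1_0$.*
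3. *There is a $\lambda_1>0$ such that the form*
$$\langle u,w\rangle_1:=\int_\Omega\Big(\sum_{ij}a_{ij}\,\partial_iu\,\partial_jw+\beta uw\Big)dx$$
*satisfies $\langle u,u\rangle_1\ge\lambda_1|u|_{L^2}^2$ for all $u\in H^1_0$.*
4. *$\alpha\in L^\infty(\Omega)$, and $\alpha\ge\alpha_0$ a.e. for a constant $\alpha_0>0$.*

**Hypothesis 3.2.**

1. *$f$ is a Carathéodory function, $f(x,\cdot)\in C^1(\mathbb R)$ for a.e. $x$, and $f(\cdot,0)\in L^2$.*
2. *$|\partial_uf(x,u)|\le\overline C(|a(x)|+|u|^\rho)$ for a.e. $x$ and all $u$. Here $\overline C,\rho\ge0$, with $\rho\le2/(N-2)$ if $N\ge3$, and $a$ is a measurable function such that $u\mapsto au$ is bounded from $H^1_0$ to $L^2$.*
3. *There are $\mu>0$ and $0\le c\in L^1(\Omega)$ such that (1.2) holds for a.e. $x$ and all $u$.*

All of these conditions are assumed in [10, Theorems 4.10 and 4.13].

**Remark 3.3.** The concrete conditions on $\beta$ and $a$ in the introduction of [10] are covered as well. Extend functions by zero, and suppose that $|b|_{L^p(\Gamma)}\le m$ for all unit cubes $\Gamma$, where $p>1$ and $p\ge N/2$. With $q=2p/(p-1)$,
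$$\int_\Gamma|b|u^2\,dx\le m|u|_{L^q(\Gamma)}^2\le Cm|u|_{H^1(\Gamma)}^2.$$
If $p>N/2$, the embedding $H^1(\Gamma)\subset L^q(\Gamma)$ is compact, so $|u|^2_{L^q(\Gamma)}\le\eta|u|^2_{H^1(\Gamma)}+C_\eta|u|^2_{L^2(\Gamma)}$ for each $\eta>0$. Summing over a tiling of $\mathbb R^N$, with $b=a^2$ and $b=\beta$ respectively, gives the required bounds.

Hypothesis 3.1, with $\eta=a_0/2$, shows that $\langle\cdot,\cdot\rangle_1$ is bounded on $H^1_0$ and that
$$\frac{a_0}2|u|_{H^1}^2\le\langle u,u\rangle_1+(a_0+C_\eta)|u|_{L^2}^2\le\Big(1+\frac{a_0+C_\eta}{\lambda_1}\Big)\langle u,u\rangle_1.$$
We may therefore give $Z=H^1_0\times L^2$ the equivalent Hilbert norm
$$\|(u,v)\|^2=\langle u,u\rangle_1+\varepsilon|v|_{L^2}^2.$$

Let $D(B)$ consist of the pairs $(u,v)\in H^1_0\times H^1_0$ for which the distribution $\mathrm Lu-\beta u$ lies in $L^2$. For such pairs, $\langle\mathrm Lu-\beta u,\varphi\rangle=-\langle u,\varphi\rangle_1$ for all $\varphi\in H^1_0$, by density. Put
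$$B(u,v)=\big(v,\ \varepsilon^{-1}(\mathrm Lu-\beta u-\alpha v)\big),\qquad\Phi(u,v)=\big(0,\ \varepsilon^{-1}\hat f(u)\big).$$

**Lemma 3.4.** *$B$ and $\Phi$ satisfy the assumptions of Proposition 2.2. Moreover, $\hat F$ maps $H^1_0$ into $L^1(\Omega)$, and for $u,w\in H^1_0$*
$$\int_\Omega\big(\hat F(w)-\hat F(u)\big)\,dx=\int_0^1\big\langle\hat f(u+\theta(w-u)),\,w-u\big\rangle\,d\theta.\tag{3.1}$$

*Proof.* For $z=(u,v)\in D(B)$ we have $(Bz,z)_Z=-\langle\alpha v,v\rangle\le0$. Given $(g,h)\in Z$, the Riesz representation theorem provides $u\in H^1_0$ with
$$\langle u,\varphi\rangle_1+\langle(\varepsilon+\alpha)u,\varphi\rangle=\langle\varepsilon h+(\varepsilon+\alpha)g,\varphi\rangle,\qquad\varphi\in H^1_0.$$
Then $z=(u,u-g)\in D(B)$ and $z-Bz=(g,h)$.

Let $q=2(\rho+1)$. By the Sobolev inequality, $H^1_0$ embeds continuously in $L^q$. The mean value theorem and Hölder's inequality give
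$$|\hat f(w)-\hat f(u)|_{L^2}\le\overline C\,|a(w-u)|_{L^2}+\overline C\big(|u|_{L^q}^\rho+|w|_{L^q}^\rho\big)|w-u|_{L^q}.$$
Since $\hat f(0)\in L^2$, the map $\hat f\colon H^1_0\to L^2$ is well defined and Lipschitz on bounded sets, and hence so is $\Phi$. The fundamental theorem of calculus and Fubini's theorem now give $\hat F(w)-\hat F(u)\in L^1$ and (3.1). Finally, $\hat F(0)=0$. ∎

We write $\pi$ for the solution map that Proposition 2.2(3) associates with $B$ and $\Phi$. It is the local semiflow generated by (1.1), called $\pi_f$ in [10].

**Lemma 3.5.**

1. *If $g\ge0$ is a Carathéodory function, then $u\mapsto\int_\Omega\hat g(u)\,dx$ is weakly lsc on $H^1_0$.*
2. *$\Phi$ is weakly sequentially continuous.*

*Proof.* Let $u_n\rightharpoonup u$ in $H^1_0$. Extend these functions by zero and apply Rellich's theorem on balls. This gives $u_n\to u$ in $L^2_{\rm loc}(\mathbb R^N)$, so every subsequence has a further subsequence converging to $u$ a.e. Assertion (1) now follows from Fatou's lemma.

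Along such a subsequence, $\hat f(u_n)\to\hat f(u)$ a.e., and $(\hat f(u_n))$ is bounded in $L^2$. A bounded sequence in $L^2$ that converges a.e. converges weakly to the same limit. This proves (2). ∎

## 4. An energy identity and the existence of attractors

Set $\delta=\alpha_0/(2\varepsilon)$. For $z=(u,v)\in Z$ define the continuous quadratic forms
$$
\begin{aligned}
Q(z)&=\tfrac12\|z\|^2+\delta\varepsilon\langle u,v\rangle+\tfrac\delta2\langle\alpha u,u\rangle,\\
W(z)&=\delta\langle u,u\rangle_1+\langle(\alpha-\delta\varepsilon)v,v\rangle.
\end{aligned}
$$
They come from the classical multiplier $u_t+\delta u$. We have $\delta\varepsilon|\langle u,v\rangle|\le\frac\varepsilon4|v|_{L^2}^2+\frac{\delta\alpha_0}2|u|_{L^2}^2$ and $\alpha-\delta\varepsilon\ge\delta\varepsilon$, so
$$Q(z)\ge\tfrac14\|z\|^2,\qquad W(z)\ge\delta\|z\|^2.\tag{4.1}$$
Fix $\kappa\in\,]0,\delta\mu]$ so small that $W-\kappa Q\ge0$.

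The two inequalities in (1.2) give two functionals with nonnegative integrands:
$$P(z)=\int_\Omega\big(c-\hat F(u)\big)\,dx,\qquad R(z)=\int_\Omega\big(c+\mu\hat F(u)-\hat f(u)u\big)\,dx.$$
By Lemma 3.4, they are finite, continuous and bounded on bounded sets. Put
$$E=Q+P,\qquad G=(W-\kappa Q)+(\delta\mu-\kappa)P+\delta R,\qquad K=\delta(1+\mu)\int_\Omega c\,dx.$$
Lemma 3.5(1) and (2.1) show that
$$P\text{ and }G\text{ are nonnegative and weakly lsc on }Z.\tag{4.2}$$

**Proposition 4.1.** *For all $\zeta\in Z$ and $t\in[0,\omega_\zeta[$,*
$$E(\zeta\pi t)+\int_0^te^{-\kappa(t-s)}G(\zeta\pi s)\,ds=e^{-\kappa t}E(\zeta)+\frac K\kappa\big(1-e^{-\kappa t}\big).\tag{4.3}$$

*Proof.* Consider first the linear problem. Let $\tau>0$, $\zeta\in Z$, $h\in C([0,\tau],L^2)$, and $z=(u,v)=S(\zeta,(0,h/\varepsilon))$. We claim that
$$u'=v\ \text{ in }L^2,\qquad\frac d{dt}Q(z)=-W(z)+\langle h,v+\delta u\rangle.\tag{4.4}$$
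If $\zeta\in D(B)$ and $h$ is of class $C^1$, Proposition 2.2(2) gives $u'=v$ in $H^1_0$ and
$$\varepsilon\langle v',\varphi\rangle=-\langle u,\varphi\rangle_1-\langle\alpha v,\varphi\rangle+\langle h,\varphi\rangle,\qquad\varphi\in H^1_0.$$
Inserting this, with $\varphi=v+\delta u$, into
$$\frac d{dt}Q(z)=\langle u,v\rangle_1+\varepsilon\langle v',v+\delta u\rangle+\delta\varepsilon|v|_{L^2}^2+\delta\langle\alpha u,v\rangle$$
yields (4.4). General data $(\zeta,h)$ are limits in $Z\times C([0,\tau],L^2)$ of such regular data. The corresponding solutions, and hence the right-hand sides in (4.4), converge uniformly on $[0,\tau]$. This proves the claim.

Now let $\tau<\omega_\zeta$ and $z(t)=\zeta\pi t$. Then (4.4) holds with $h=\hat f(u)$. Apply (3.1) to $u(t)$ and $u(t+s)$, divide by $s$, and let $s\to0$. Since $u$ is continuous into $H^1_0$ and differentiable into $L^2$, we obtain $\frac d{dt}P(z)=-\langle\hat f(u),v\rangle$. Therefore
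$$\frac d{dt}E(z)=-W(z)+\delta\langle\hat f(u),u\rangle=K-W(z)-\delta\mu P(z)-\delta R(z)=K-\kappa E(z)-G(z).$$
Multiply by $e^{\kappa t}$ and integrate. ∎

**Corollary 4.2.** *$\pi$ is a global semiflow, and*
$$\tfrac14\|\zeta\pi t\|^2\le E(\zeta\pi t)\le e^{-\kappa t}E(\zeta)+K/\kappa,\qquad\zeta\in Z,\ t\ge0.\tag{4.5}$$
*Moreover, $y_n\rightharpoonup y$ implies $y_n\pi t\rightharpoonup y\pi t$ for every $t\ge0$.*

*Proof.* By (4.1)–(4.3), estimate (4.5) holds for $t<\omega_\zeta$. Since $E$ is bounded on bounded sets, Propositions 2.2(3) and 2.3 apply, the latter by Lemma 3.5(2). ∎

**Theorem 4.3.** *If $(z_n)$ is bounded in $Z$ and $t_n\to\infty$, then $(z_n\pi t_n)$ has a subsequence that converges strongly in $Z$.*

*Proof.* By (4.5) there is an $M$ with
$$\tfrac14\|z_n\pi s\|^2\le E(z_n\pi s)\le M\quad\text{for all }n\text{ and all }s\ge0.$$
Put $w_n=z_n\pi t_n$. After passing to a subsequence, $w_n\rightharpoonup w$ and $Q(w_n)\to\ell$ for some $w\in Z$ and $\ell\in\mathbb R$. By (2.1), $Q(w_n-w)\to\ell-Q(w)$. In view of (4.1), it suffices to show that $\ell\le Q(w)$.

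Fix $t>0$. Along a further subsequence, $t_n\ge t$ and $y_n:=z_n\pi(t_n-t)$ converges weakly to some $y\in Z$. This subsequence may depend on $t$, but $w$ and $\ell$ do not. Corollary 4.2 gives $y_n\pi s\rightharpoonup y\pi s$ for all $s\ge0$. Since $y_n\pi t=w_n$, it follows that $y\pi t=w$. Define
$$J(\zeta)=P(\zeta\pi t)+\int_0^te^{-\kappa(t-s)}G(\zeta\pi s)\,ds,\qquad\zeta\in Z.$$
By (4.2) and Fatou's lemma in the variable $s$,
$$J(y)\le\liminf J(y_n).$$
Subtract identity (4.3) for $y$ from the same identity for $y_n$. As $E(y)\ge0$, we get
$$Q(w_n)-Q(w)+J(y_n)-J(y)=e^{-\kappa t}\big(E(y_n)-E(y)\big)\le Me^{-\kappa t}.$$
Letting $n\to\infty$ gives $\ell-Q(w)\le Me^{-\kappa t}$. Since $t$ was arbitrary, $\ell\le Q(w)$. ∎

The main result follows.

**Theorem 4.4.** *Let $\Omega\subset\mathbb R^N$ be any open set and let $\varepsilon>0$. Under Hypotheses 3.1 and 3.2, equation (1.1) generates a global semiflow on $H^1_0(\Omega)\times L^2(\Omega)$, and this semiflow has a global attractor.*

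*Proof.* By Corollary 4.2 and Theorem 4.3, Proposition 2.1 applies with $r=2\sqrt{K/\kappa}$. ∎

**Remark 4.5.** Theorem 4.4 is strictly more general than [10, Theorems 4.10 and 4.13]. Take $\Omega=\mathbb R^3$, $\mathrm L=\Delta$, $\beta=1$ and
$$f(x,u)=b(x)u-u^3,\qquad b(x)=\lambda|x|^{-1}\mathbf 1_{\{|x|<1\}},\quad\lambda>0.$$
By Hardy's inequality, Hypothesis 3.2 holds with $\overline C=3$, $\rho=2$, $a=b$, $\mu=2$ and $c=b^2/4$. Every admissible choice has $\rho=2$ and $\overline C|a|\ge b$, while $b\notin L^3_{\rm loc}$. Thus neither (S) nor (C) holds.

The damping may also have a jump, for instance $\alpha=1+\mathbf 1_{\{x_1>0\}}$. Condition (C) excludes this, since by duality it forces multiplication by $\alpha$ to map $H^1_0$ into itself.
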